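\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\J}{\mathcal{J}_p}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\cm}{\overset{c}{\hookrightarrow}}
\newcommand{\lt}{\vartriangleleft}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\claim}[1]{\medskip\noindent{\sc Claim #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
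\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The maximal ideal of operators on a long James space]{The maximal ideal of operators on the long James space over an arbitrary ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra of operators on the $p$th long James space $\J(\eta)$ has a unique maximal ideal for every infinite ordinal $\eta$ and every $p\in(1,\infty)$. This was known for $\eta=\om$ and $\eta=\om_1$. If $\kappa\cdot n\le\eta<\kappa\cdot(n+1)$ for a regular cardinal $\kappa$ and a positive integer $n$, the ideal has codimension $n^2$ and consists of the operators fixing no copy of $\J(\kappa)$. In all other cases it has infinite codimension and consists of the operators fixing no copy of $\J(\eta)$. As applications, we classify the spaces $\J(\eta)$ up to isomorphism and decide which of them are primary.
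\end{abstract}
\maketitle

\section{Introduction}
\noindent
Edgar \cite{edgar} introduced the \emph{long James spaces} $\J(\eta)$, that is, the spaces of functions of finite $p$-variation on an ordinal $\eta$ (he took $p=2$). For $\eta=\om$ one recovers the quasi-reflexive James space, and Laustsen \cite{Lmax} proved that the weakly compact operators form the unique maximal ideal of $\B(\J(\om))$. Kania and Kochanek \cite[Theorem 3.7]{KK} showed that the weakly compactly generated ($\mathsf{WCG}$) operators form the unique maximal ideal of $\B(\J(\om_1))$. They also identified this ideal with the operators which factor through a certain $\ell_p$-sum, with the compressible operators, with those through which the identity does not factor, and with those which fix no copy of $\J(\om_1)$. In both cases the ideal is the kernel of a character. For most ordinals, however, $\J(\eta)$ is isomorphic to its square and no character exists.

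The main result of this paper (Theorem \ref{main}) extends these theorems to all infinite ordinals: $\B(\J(\eta))$ always has a unique maximal ideal, and we describe it both by factorisation and by the subspaces which its members fix. As far as we know, this is new for every $\eta\ge\om^2$ outside the interval $[\om_1,\om_1\cdot\om)$.

The closest parallel is the theory of the spaces $C[0,\eta]$. They were classified by Bessaga and Pe\l czy\'nski \cite{BP}, Kislyakov \cite{Ki}, and Gul'ko and Os'kin \cite{GO}, and their primariness was settled by Alspach and Benyamini \cite{AB} (see also Billard \cite{Bi}). From \cite{AB} we borrow the plan of making an operator scalar on a large set of ordinals. Acuaviva and Kania \cite{AK} survey the resulting factorisation properties and use free selections to transfer them to uncountable direct sums. For James spaces the operator has to be controlled in the variation norm, and this requires different estimates.

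In Section 2 we reduce the spaces $\J(\eta)$ to two families of models. In Section 3 we show that an operator indexed by the leaves of a well-founded tree is close to a canonical one on a large subtree (Theorem \ref{canonical}). In Section 4 we deduce that every operator on a model space has an almost scalar compression (Theorem \ref{scalar}), which is the reason for the uniqueness of the maximal ideal. Sections 5 and 6 show, for the two families in turn, that the identity factors through every operator which is bounded below. Finally, Section 7 contains the main theorem and its applications.

Throughout, the scalar field $\K$ is $\mathbb R$ or $\mathbb C$, $p\in(1,\infty)$ and $1/p+1/q=1$. Operators are bounded and linear. An operator \emph{fixes a copy} of $E$ if it is bounded below on a subspace isomorphic to $E$. We write $E\cm F$ if $E$ is isomorphic to a complemented subspace of $F$, and $\ell_p(\lambda,E)$ for the $\ell_p$-sum of $\lambda$ copies of $E$. We use Pe\l czy\'nski's decomposition method in the following form: if $E\cm F\simeq\ell_p(F)$, then $E\oplus F\simeq F$, and if also $F\cm E$, then $E\simeq F$. Dosev and Johnson \cite{DJ} introduced the set
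\[\M_X=\{T\in\B(X)\colon ATB\ne I\text{ for all }A,B\in\B(X)\}.\]
If the identity factors through $T$ or through $I-T$ for each $T\in\B(X)$, then $\M_X$ is the unique maximal ideal of $\B(X)$; see \cite[Section 2]{AK}.

An ordinal is \emph{indecomposable} if it has the form $\om^\rho$. Every finite partition of such an ordinal has a piece of the same order type. The letter $\delta$ always denotes an ordinal of the form $\om^{\om^\beta}$, so that products of two ordinals less than $\delta$ are less than $\delta$. Every infinite cardinal has this form. Regular cardinals are infinite and include $\om$. Cartesian products of ordinals are ordered lexicographically.

\section{Decompositions of the long James spaces}
For a well-ordered set $L$, let $\J(L)$ be the space of all functions $x\colon L\to\K$ with
\[\n x=\sup_{\ell_0<\dots<\ell_n}\Bigl(|x(\ell_0)|^p+\sum_{j=1}^n|x(\ell_j)-x(\ell_{j-1})|^p\Bigr)^{1/p}<\infty .\]
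Edgar's space of continuous functions on $[0,\eta]$ vanishing at $0$ is mapped isometrically onto $\J(\eta)$ by $x\mapsto(x(\alpha+1))_{\alpha<\eta}$, and it is isomorphic to the version used in \cite{KK}. We write $\var(x;H)$ for the $p$-variation of $x$ on a set $H$.

Let $L^+$ be the well-ordered set obtained by inserting a \emph{new point} directly above each non-empty initial segment of $L$ with no largest element. A function of finite $r$-variation on $L$, where $r<\infty$, extends to $L^+$ by taking limits, and the variation does not change. Such a function is eventually constant below each new point of uncountable cofinality. The largest point of $L^+$ is denoted by $\infty$.

The step functions $s_\ell=\ind_{\{m\colon m\ge\ell\}}$ span a dense subspace of $\J(L)$ (cf.\ \cite[Proposition 1]{edgar}). This follows by induction on the order type, since the variation of a function tends to zero on the tails of a limit ordinal. For finite sums we have
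\begin{equation}\label{norm}
\Bigl\|\sum_\ell a_\ell s_\ell\Bigr\|=\sup\Bigl\{\Bigl(\sum_j\Bigl|\sum_{\ell\in I_j}a_\ell\Bigr|^p\Bigr)^{1/p}\colon I_j\text{ are disjoint intervals}\Bigr\}.
\end{equation}
Hence a non-decreasing map $\varphi\colon M\to L$ induces two contractions, $x\mapsto x\circ\varphi$ and $s_m\mapsto s_{\varphi(m)}$. If $\varphi$ is injective, the first is a left inverse of the second, so $\J(M)$ is $1$-complemented in $\J(L)$.

If $I_i$ are disjoint intervals and the functions $y_i\in\J(I_i)$ are extended by zero, then
\begin{equation}\label{upper}
\Bigl\|\sum_iy_i\Bigr\|\le3\Bigl(\sum_i\n{y_i}^p\Bigr)^{1/p}.
\end{equation}
Indeed, in any variation sum at most two increments enter or leave $I_i$, and we apply $|a-b|^p\le2^{p-1}(|a|^p+|b|^p)$ to them. This estimate and the next lemma go back to Casazza, Lin and Lohman \cite{CLL}; see also \cite[Section 3]{KK}.

\begin{lemma}\label{sum}
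If $L$ is the union of consecutive non-empty intervals $L_i$ $(i<\sigma)$, then
\[\J(L)\simeq\J(\sigma)\oplus\Bigl(\bigoplus_{i<\sigma}\J(L_i\setminus\{\min L_i\})\Bigr)_{\ell_p}.\]
\end{lemma}
\begin{proof}
Replacing $x$ on each $L_i$ by the constant $x(\min L_i)$ is a contractive projection onto a copy of $\J(\sigma)$. Its kernel is isomorphic to the second summand by \eqref{upper}.
\end{proof}

Put $\G_\delta=(\bigoplus_{\gamma<\delta}\J(\gamma))_{\ell_p}$. Each tail of $\delta$ has cardinality $|\delta|$. By a recursion of length $|\delta|$, any $\ell_p$-sum of at most $|\delta|$ spaces $\J(\gamma)$ with $\gamma<\delta$ is therefore complemented in $\G_\delta$. The decomposition method, and Lemma \ref{sum} applied to $\delta=\sum_{\gamma<\delta}(1+\gamma)$, now give
\begin{equation}\label{G}
\G_\delta\simeq\ell_p(|\delta|,\G_\delta)\quad\text{and}\quad\J(\delta)\simeq\J(\delta)\oplus\G_\delta .
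\end{equation}
For an infinite ordinal $\eta$, let $\delta(\eta)$ be the unique $\delta$ with $\delta\le\eta<\delta^\om$.

\begin{proposition}\label{models}
Let $\eta$ be infinite and $\delta=\delta(\eta)$.
\begin{itemize}
\item[(i)] If $\delta$ is not a regular cardinal, then $\J(\eta)\simeq\G_\delta$.
\item[(ii)] If $\delta$ is a regular cardinal and $\eta=\delta\cdot\sigma+\tau$ with $\tau<\delta$, then $\J(\eta)\simeq\ell_p(|\sigma|,\J(\delta))$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $H=\ell_p(|\delta|,\J(\delta))$. By Lemma \ref{sum} and induction, $\J(\delta^n)\cm H$ for every $n$, so $\J(\eta)\cm H$. In case (i), $\delta$ is a sum of $\cf\delta<\delta$ smaller ordinals, so $\J(\delta)\cm\G_\delta$. Thus $\J(\eta)\cm H\cm\G_\delta\cm\J(\eta)$, and the assertion follows. In case (ii) we have
\[\J(\eta)\simeq\J(\sigma)\oplus\ell_p(|\sigma|,\J(\delta))\oplus\J(\tau).\]
If $\sigma<\delta$, the outer summands are absorbed by \eqref{G}. Otherwise $|\sigma|=\delta$ and $H\cm\J(\eta)\cm H$.
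\end{proof}

\section{Canonical forms of operators on well-founded trees}
The \emph{matrix} of an operator $T\colon\J(L)\to\J(K)$ is the function $f(\ell,m)=(Ts_\ell)(m)$. We call such functions \emph{bounded matrices} and put $\tn f=\n T$, so that $|f(\ell,m)|\le\tn f$. When $K=L$ and $M\subseteq L$, we write $f|_M$ for the restriction to $M\times M$. A \emph{staircase} is a subset of a product $I\times I'$ of intervals whose sections over the points $\ell\in I$ are final segments of $I'$, decreasing as $\ell$ increases. In particular, $I\times I'$ is a staircase.

\begin{lemma}\label{matrices}
\begin{itemize}
\item[(a)] Composing $f$ with a non-decreasing map in either variable does not increase $\tn f$.
\item[(b)] If $f$ is supported on $\bigcup_iI_i\times I_i$, where $I_i$ are disjoint intervals, then $\tn f\le3\sup_i\tn{f|_{I_i}}$.
\item[(c)] The indicator function of a staircase has norm at most $3$.
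\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the remarks after \eqref{norm}. For (b), let $x=\sum a_\ell s_\ell$ and $x_i=\sum_{\ell\in I_i}a_\ell s_\ell$. Then $\sum_i\n{x_i}^p\le\n x^p$ by \eqref{norm}, and we apply \eqref{upper}. For (c), sending $\ell$ to the minimum of its section is a non-decreasing map from an interval into $I'$. It induces a contraction into $\J(I')$, and we extend by zero.
\end{proof}

By \eqref{upper} and duality, the function $\ell\mapsto\psi(s_\ell)$ has $q$-variation at most $3\n\psi$ for each $\psi\in\J(L)^*$. So a bounded matrix $f$ has uniformly bounded $q$-variation in the first variable and uniformly bounded $p$-variation in the second. These bounds pass to pointwise limits. Hence $f$ has two extensions to $L^+\times K^+$: we obtain $F$ by extending in the second variable first, and $G$ by extending in the first variable first. They agree at $(u,v)$ whenever $u\in L$ or $v\in K$. Consequently, for new points $t\in L^+$ and $z\in K^+$,
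\begin{equation}\label{limits}
\begin{aligned}
F(u,v),\ G(u,v)&\longrightarrow F(t,v)\quad\text{as }u\uparrow t,\\
F(u,v),\ G(u,v)&\longrightarrow G(u,z)\quad\text{as }v\uparrow z.
\end{aligned}
\end{equation}
Indeed, the limits exist, and they may be computed along $L$ and $K$, respectively. If the relevant cofinality is uncountable, the limit is eventually attained. We put $\Delta=F-G$. Adding to $f$ a function of the second variable alone does not change $\Delta$.

By a \emph{tree} we mean a non-empty set $\T$ of finite sequences of ordinals, closed under initial segments and with no infinite branch, in which each node $t$ is either a leaf or has children $t^\frown i$ $(i<\nu_t)$ for a regular cardinal $\nu_t$. We write $t\preceq u$ if $t$ is an initial segment of $u$, and $u^-$ for the parent of $u$. The set $L$ of leaves is well ordered lexicographically. Let $I_t=\{\ell\in L\colon t\preceq\ell\}$. We identify a non-leaf node $t$ with the new point of $L^+$ directly above $I_t$; it has cofinality $\nu_t$.

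A subtree is \emph{full} if it contains the root and cofinally many children of each of its non-leaf nodes. By induction on the tree, any finite colouring of the leaves is constant on the leaves of some full subtree.

Fix a bounded matrix $f$ on $L\times L$. For nodes $u,v$, with $u$ not the root, let $d(u,v)$ be the largest of the four numbers
\begin{gather*}
|F(u,v)-F(u^-,v)|,\quad|G(u,v)-F(u^-,v)|,\\
|F(v,u)-G(v,u^-)|,\quad|G(v,u)-G(v,u^-)|.
\end{gather*}
By \eqref{limits}, $d(t^\frown i,v)\to0$ as $i\to\nu_t$. If $\nu_t>\om$, then for all large $i$ we even have $d(u,v)=0$ for every $u\succeq t^\frown i$. Call a node a \emph{base} if it is the root or its parent $t$ has $\nu_t>\om$. Let $r(u)$ be the longest base with $r(u)\preceq u$.

\begin{lemma}\label{free}
For each $\e>0$ there is a full subtree with a linear order $\lt$ such that:
\begin{itemize}
\item[(i)] each node comes after its parent and after its left siblings;
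\item[(ii)] $d(u,v)=0$ whenever $v\lt u$ and $r(u)\ne r(v)$;
\item[(iii)] $\sum\{d(u,v)\colon v\lt u,\ r(u)=r(v)=r\}\le2^{-|r|}\e$ for each base $r$, where $|r|$ is the length of $r$.
\end{itemize}
\end{lemma}
\begin{proof}
For a base $r$ and an uncountable cardinal $\kappa$, let $\T(r,\kappa)$ consist of the nodes $u\succeq r$ such that $\nu_w<\kappa$ whenever $r\preceq w\prec u$. If $\kappa$ is regular, then $|\T(r,\kappa)|<\kappa$. By recursion on $\kappa$, for all bases $r$ at once, we construct ordered subtrees $\Ss(r,\kappa)\subseteq\T(r,\kappa)$ with root $r$. They will satisfy (i)--(iii), contain cofinally many children of each of their members $t$ with $\nu_t<\kappa$, and grow by end-extension as $\kappa$ increases. The lemma is the case where $r$ is the root and $\kappa$ is large.

For $\kappa=\om_1$ we start with $r$. At step $n\ge1$ we serve an already chosen node $t$ with $\nu_t=\om$. This means that we append a child $u$ of $t$, lying to the right of its chosen siblings, such that the sum of $d(u,v)$ over the chosen nodes $v$ is at most $2^{-|r|-n}\e$. The usual bookkeeping ensures that each such $t$ is served infinitely often.

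At limit cardinals we take unions, and for singular $\mu$ we put $\Ss(r,\mu^+)=\Ss(r,\mu)$. If $\mu$ is regular and uncountable, we extend $\Ss(r,\mu)$ in $\mu$ steps. At each step we serve a chosen node $t$ with $\nu_t=\mu$, if there is one. Fewer than $\mu$ nodes have been chosen, so $t$ has a child $u$, to the right of its chosen siblings, with $d(u',v)=0$ for all $u'\succeq u$ and all chosen $v$. This child is a base, and we append the whole of $\Ss(u,\mu)$, which has fewer than $\mu$ nodes. We arrange that each such $t$ is served $\mu$ times. Nodes with the same value of $r(\cdot)$ lie in the same appended piece, so (i)--(iii) are preserved.
\end{proof}

For leaves $\ell,m$ with longest common initial segment $t$, put
\[f^\circ(\ell,m)=\begin{cases}F(t,t),&\text{if }\ell\le m,\\ G(t,t),&\text{if }\ell>m.\end{cases}\]

\begin{theorem}\label{canonical}
For each $\e>0$ there is a full subtree whose set $M$ of leaves satisfies $\tn{(f-f^\circ)|_M}\le\e$.
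\end{theorem}
\begin{proof}
Take the subtree given by Lemma \ref{free}. For distinct $\ell,m\in M$ we define a walk $(u_k,v_k)_{k=0}^n$. It starts at $(\ell,m)$, and as long as the two nodes differ, the $\lt$-later one is replaced by its parent. By (i) it ends at $(t,t)$, where $t$ is as above, and the last step moves the first coordinate exactly when $\ell<m$.

Let $W_0=f(\ell,m)$. Let $W_k$ be $F(u_k,v_k)$ if the $k$th step moved the first coordinate, and $G(u_k,v_k)$ otherwise. Then $W_n=f^\circ(\ell,m)$. For distinct nodes $u,v$, put $e_{uv}(\ell,m)=W_k-W_{k+1}$ if $(u_k,v_k)=(u,v)$ for some $k$, and $e_{uv}(\ell,m)=0$ otherwise. Thus $f-f^\circ=\sum_{u\ne v}e_{uv}$ pointwise on $M\times M$. Moreover $|e_{uv}|\le d_{uv}$, where $d_{uv}=d(u,v)$ if $v\lt u$, and $d_{uv}=d(v,u)$ if $u\lt v$.

\claim{1} $\tn{e_{uv}}\le9d_{uv}$.

\medskip\noindent
Proof of Claim 1. Suppose that $v\lt u$. The walk from $(\ell,m)$ visits $(u,v)$ exactly when $\ell\succeq u$ and $v$ is the longest initial segment of $m$ which does not come after $u$. By (i), these pairs form a product of two intervals. The same holds, by symmetry, if $u\lt v$.

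If $u$ or $v$ is a leaf, then $F(u,v)=G(u,v)$ and $e_{uv}$ is constant on this product. Otherwise its value depends only on which coordinate moved last. The first coordinate moved last exactly when the child of $u$ leading to $\ell$ comes before the child of $v$ leading to $m$. By (i), these pairs form a staircase. So $e_{uv}$ is a combination of two indicators of staircases, with coefficients at most $d_{uv}$ and $2d_{uv}$ in modulus, and Lemma \ref{matrices}(c) applies.

\medskip
By (ii), only the pairs with $r(u)=r(v)$ contribute. For a base $r$, the sum of the $e_{uv}$ with $r(u)=r(v)=r$ is supported on $I_r\times I_r$, and by (iii) it has norm at most $18\cdot2^{-|r|}\e$. Bases of equal length have disjoint intervals $I_r$. Lemma \ref{matrices}(b) therefore gives $\tn{(f-f^\circ)|_M}\le\sum_{k\ge0}54\cdot2^{-k}\e=108\e$, and it remains to rescale $\e$.
\end{proof}

To each indecomposable ordinal $\gamma$ we assign a tree $\T_\gamma$. The tree $\T_1$ is a single leaf. The tree $\T_{\gamma\cdot\om}$ is a root carrying $\om$ copies of $\T_\gamma$. For a limit ordinal $\rho$, the tree $\T_{\om^\rho}$ is a root carrying the trees $\T_{\om^{\rho_i}}$, where $(\rho_i)_{i<\cf\rho}$ increases to $\rho$. By induction, the leaves of every full subtree of $\T_\gamma$ have order type $\gamma$.

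Given indecomposable ordinals $\gamma_1,\dots,\gamma_N$, we form the \emph{stack} of their trees by attaching a copy of $\T_{\gamma_2}$ to each leaf of $\T_{\gamma_1}$, and so on. Its set of leaves is $\gamma_1\times\dots\times\gamma_N$. A matrix $g$ on this product is \emph{layered} if there are matrices $g_w$ with zero diagonal such that $g(\ell,m)=g_w(\ell_k,m_k)$ whenever $\ell$ and $m$ first differ in the $k$th coordinate and $w=(\ell_1,\dots,\ell_{k-1})$. Applying Theorem \ref{canonical} to the stack, we obtain the following.

\begin{corollary}\label{layered}
Let $f$ be a bounded matrix with zero diagonal on $\gamma_1\times\dots\times\gamma_N$, and let $\e>0$. There is an order embedding of this product into itself, preserving the first coordinate in which two points differ, along which $f$ is within $\e$ of a layered matrix with zero diagonal.
\end{corollary}

\section{Almost scalar compressions}
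For $c=(a,b)\in\K^2$ put $|c|=\max\{|a|,|b|\}$. Let $E_c(\ell,m)$ be $a$, $0$ or $b$ according as $m<\ell$, $m=\ell$ or $m>\ell$. By Lemma \ref{matrices}(c), $\tn{E_c}\le9|c|$.

For a bounded matrix $f$ with zero diagonal, let $\Omega_\gamma(f)$ be the set of all $c$ such that for each $\e>0$ there is a set $M$ of order type $\gamma$ with $\tn{(f-E_c)|_M}<\e$. These sets are closed and decrease with $\gamma$. For $\gamma\ge2$ they lie in the ball of radius $\tn f$. Call $\gamma$ \emph{admissible} for $\delta$ if $\gamma<\delta$ or $\gamma=\cf\delta$. If $f$ is a matrix on a set of order type $\delta$, let $\Omega(f)$ be the intersection of the sets $\Omega_\gamma(f)$ over all admissible $\gamma$.

\begin{proposition}\label{ramsey}
We have $\Omega(f)\ne\varnothing$ for every bounded matrix $f$ with zero diagonal on an ordinal $\delta=\om^{\om^\beta}$.
\end{proposition}
\begin{proof}
We use induction on $\beta$. If $\delta$ is a regular cardinal, apply Theorem \ref{canonical} to the tree consisting of a root and $\delta$ leaves. Then $f^\circ=E_c$ for some $c$, and $c\in\Omega_\delta(f)$. Otherwise, by compactness, it suffices to show that $\Omega_\gamma(f)\ne\varnothing$ for each $\gamma<\delta$. If $\beta$ is a limit ordinal, this follows by restricting $f$ to an initial segment.

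It remains to assume the assertion for $\delta$ and to prove that $\Omega_{\delta^n}(f)\ne\varnothing$ for a matrix $f$ on $\delta^\om$ and each $n\ge1$. Fix $\e\in(0,1)$. Divide the ball of radius $\tn f+1$ in $\K^2$ into $k$ cells of diameter at most $\e$, and put $N=2nk$. By Corollary \ref{layered}, there is a copy of the $N$th Cartesian power of $\delta$ on which $f$ is within $\e$ of a layered matrix $g$. Each $g_w$ is a restriction of $g$, so $\tn{g_w}\le\tn f+1$.

By downward induction on $|w|<N$ we choose a set $D_w\subseteq\delta$ of order type $\delta$, a point $c_w\in\Omega(g_w|_{D_w})$, and a label for $w$ from a finite set. If $|w|=N-1$, then $D_w=\delta$ and the label is the cell of $c_w$. Otherwise we choose $D_w$ so that all $w^\frown\xi$ with $\xi\in D_w$ have the same label. The label of $w$ then consists of that label and the cell of $c_w$.

From now on, consider only sequences whose coordinates are taken successively from the sets $D_w$. For these, the cell of $c_w$ depends only on $|w|$. Hence there are lengths $k_1<\dots<k_{2n}$ with a common cell. Let $c$ be a point of it, and write $\delta=\sum_{i<\cf\delta}\delta_i$ with $0<\delta_i<\delta$. Starting from the empty sequence, we choose sets $M_w\subseteq D_w$ with $\tn{(g_w-E_c)|_{M_w}}\le10\e$ as follows:
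\begin{itemize}
\item if $|w|=k_{2j-1}$, then $M_w$ has order type $\cf\delta$;
\item if $|w|=k_{2j}$, and $w$ uses the $i$th element of the set chosen at length $k_{2j-1}$, then $M_w$ has order type $\delta_i$;
\item at all other lengths, $M_w$ is a singleton.
\end{itemize}
The sequences of length $N$ running through these sets form a set $M$ of order type $\delta^n$. On $M$, the matrix $g-E_c$ is a sum of $2n$ block diagonal matrices, one for each length $k_j$. Their blocks are the matrices $(g_w-E_c)|_{M_w}$ composed with a coordinate map. By Lemma \ref{matrices}, $\tn{(f-E_c)|_M}\le\e+60n\e$. As $\e\to0$, any cluster point of the points $c$ belongs to $\Omega_{\delta^n}(f)$.
\end{proof}

\begin{theorem}\label{scalar}
Let $\lambda$ be $1$ or an infinite cardinal, let $\gamma_i$ $(i<\lambda)$ be admissible for $\delta$, and let $Z=(\bigoplus_{i<\lambda}\J(\gamma_i))_{\ell_p}$. For each $T\in\B(\J(\lambda\times\delta))$ and $\e>0$ there are a scalar $\mu$ and operators $B\colon Z\to\J(\lambda\times\delta)$ and $A\colon\J(\lambda\times\delta)\to Z$ such that
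\[AB=I_Z,\qquad\n A\,\n B\le6,\qquad\n{ATB-\mu I_Z}\le\e .\]
Moreover, for each $i$ there is a set $M_i$ of order type at least $\gamma_i$, contained in one block $\{\xi\}\times\delta$, on which the matrix $f$ of $T$ satisfies
\begin{equation}\label{mu}
|f(\ell,m)-f(m,\ell)-\mu|\le\e\qquad(\ell<m).
\end{equation}
\end{theorem}
\begin{proof}
Let $f_0$ be $f$ with its diagonal replaced by zero; it is bounded by Lemma \ref{matrices}(b). By Corollary \ref{layered}, $f_0$ is within $\e$ of a layered matrix $g$ on a copy of $\lambda\times\delta$. Let $g_\xi$ be the restriction of $g$ to the $\xi$th block. By Proposition \ref{ramsey} and the pigeonhole principle, some $c=(a,b)$ is within $\e$ of $\Omega(g_\xi)$ for $\lambda$ many $\xi$.

The ordinals $2\cdot(1+\gamma_i)$ are admissible. So there are sets $M_i$ of these order types, lying in distinct blocks, with $\tn{(g-E_c)|_{M_i}}\le10\e$. On $M=\bigcup_iM_i$, let $h$ be the matrix equal to $E_c$ on each $M_i\times M_i$ and to $g$ elsewhere. Then $\tn{f_0|_M-h}\le31\e$, and $h$ is constant on $M_i\times M_j$ for $i\ne j$.

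Enumerate $M_i$ as $\ell_{i,*}<m_{i,*}<\ell_{i,0}<m_{i,0}<\ell_{i,1}<\dots$, and let $s_{i,\xi}$ $(\xi<\gamma_i)$ be the step functions of the $i$th summand of $Z$. Define
\[Bs_{i,\xi}=s_{\ell_{i,\xi}}-s_{\ell_{i,*}},\qquad Ay=\bigl((y(m_{i,\xi})-y(m_{i,*}))_{\xi<\gamma_i}\bigr)_{i<\lambda}.\]
Then $\n A\le1$, $\n B\le6$ by \eqref{upper}, and $AB=I_Z$. The same formulas make sense with $\J(M)$ in place of $\J(\lambda\times\delta)$, and $ATB$ depends only on the off-diagonal entries of $f|_M$.

The operator with matrix $h$ sends $Bs_{i,\xi}$ to a function which vanishes on $M_j$ for $j\ne i$. This function equals $a-b$ at $m_{i,*}$ and at $m_{i,\zeta}$ for $\zeta<\xi$, and it vanishes at $m_{i,\zeta}$ for $\zeta\ge\xi$. So $A$ sends it to $(b-a)s_{i,\xi}$. With $\mu=b-a$ we obtain $\n{ATB-\mu I_Z}\le186\e$, and \eqref{mu} holds with $22\e$. It remains to rescale $\e$.
\end{proof}

We shall apply this theorem to $\ell_p$-sums as follows. Let $L$ be a union of consecutive intervals $L_i$ with no largest elements, and let $z_i\in L^+$ be the new point directly above $L_i$. Let $U\colon(\bigoplus_i\J(L_i))_{\ell_p}\to\J(L)$ be concatenation, and define an operator in the opposite direction by
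\begin{equation}\label{UQ}
Qy=\bigl(y|_{L_i}-y(z_i)\bigr)_i .
\end{equation}
Then $\n U\le3$ and $\n Q\le2$. Let $S$ be an operator on the sum, with diagonal entries $S_{ii}$. On $L_i\times L_i$, the matrices of $USQ$ and $S_{ii}$ differ by a function of the second variable alone, so they have the same $\Delta$.

\section{Operators on the long James space over a regular cardinal}
In this section $\kappa$ is a regular cardinal. For $T\in\B(\J(\kappa))$ put $\Lambda(T)=\Delta(\infty,\infty)$. The club argument below extends \cite[Theorem 3.1]{KK}, which in turn builds on \cite{AB,KKL}.

\begin{lemma}\label{character}
The map $\Lambda$ is a character. If $\Lambda(T)=0$, then $T$ factors through $\G_\kappa$. If $\Lambda(T)\ne0$, then the identity factors through $T$.
\end{lemma}
\begin{proof}
The space $\J(\om)$ has codimension one in its bidual, and $\Lambda(T)$ is the scalar by which $T^{**}$ acts on the quotient. So for $\kappa=\om$ the map $\Lambda$ is a character whose kernel consists of the weakly compact operators. These factor through $\G_\om$ by \cite[Theorem 4.3]{Lcom}.

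Let $\kappa>\om$ and let $f$ be the matrix of $T$. The functions $F(\ell,\cdot)$ and $F(\cdot,m)$, for $\ell,m\in\kappa\cup\{\infty\}$, are eventually constant on $\kappa$. Let $D$ be the club of limit ordinals $\zeta<\kappa$ such that each of them with $\ell,m\in\zeta\cup\{\infty\}$ is constant on $\kappa$ from some point below $\zeta$ onwards. Write $\zeta^-$ for the new point directly below $\zeta$, and let $y=F(\infty,\cdot)|_\kappa\in\J(\kappa)$. We claim that
\begin{equation}\label{club}
(Tx)(\infty)-(Tx)(\zeta^-)=\Lambda(T)\bigl(x(\infty)-x(\zeta^-)\bigr)\qquad(\zeta\in D,\ x\in\J(\kappa)).
\end{equation}
It suffices to take $x=s_\ell$. If $\ell<\zeta$, both sides vanish. If $\ell\ge\zeta$, then $Ts_\ell=y$ below $\zeta$, so $(Ts_\ell)(\zeta^-)=G(\infty,\infty)$, while $(Ts_\ell)(\infty)=F(\infty,\infty)$. This proves \eqref{club}. As clubs intersect, $\Lambda$ is a character.

Suppose that $\Lambda(T)=0$. Cut $\kappa$ at the points of $D$ and form the operators $U$ and $Q$ of \eqref{UQ}. By \eqref{club}, $Tx=UQTx+(Tx)(\infty)\ind$, so $T$ factors through $\G_\kappa$. For later use, note that in this case
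\begin{equation}\label{support}
Ts_\zeta-y\text{ vanishes outside }[\zeta,\zeta')\qquad(\zeta<\zeta'\text{ in }D).
\end{equation}

Finally, for any regular $\kappa$, apply Theorem \ref{scalar} with $\lambda=1$ and $\gamma_0=\delta=\kappa$. The set $M_0$ is cofinal in $\kappa$. Letting first $m$ and then $\ell$ tend to $\infty$ in \eqref{mu}, we get $|\Lambda(T)-\mu|\le\e$. So $ATB$ is invertible if $2\e<|\Lambda(T)|$.
\end{proof}

Let $T\colon\ell_p(\lambda,\J(\kappa))\to\ell_p(\lambda',\J(\kappa))$ be an operator with entries $T_{kj}$, and put $\Theta(T)=(\Lambda(T_{kj}))_{k,j}$. For finitely supported $a,b$ we have $\n{\sum b_kT_{kj}a_j}\le\n T\,\n a_p\n b_q$. Since $\n\Lambda=1$, the matrix $\Theta(T)$ defines an operator from $\ell_p(\lambda)$ to $\ell_p(\lambda')$.

\begin{lemma}\label{below}
If $T$ is bounded below, then so is $\Theta(T)$. In particular, $\lambda\le\lambda'$.
\end{lemma}
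\begin{proof}
Suppose that $\n{Tx}\ge c\n x$, and let $a\in\ell_p(\lambda)$ be finitely supported. The operator $Sx=T(a\otimes x)-(\Theta(T)a)\otimes x$ on $\J(\kappa)$ has coordinates $S_k$ with $\Lambda(S_k)=0$. We first find an increasing sequence $(\ell_n)$ such that $(Ss_{\ell_n})$ converges weakly. As $1<p<\infty$, it is enough that each coordinate converges weakly.

If $\kappa=\om$, take $\ell_n=n$, since $(s_n)$ is weakly Cauchy and each $S_k$ is weakly compact. If $\kappa>\om$, choose $\ell_{n+1}>\ell_n$ in the clubs of the countably many $S_k$ which do not annihilate all of $s_{\ell_0},\dots,s_{\ell_n}$. Then \eqref{support} and \eqref{upper} give the convergence.

By Mazur's theorem, there are convex combinations $u$ and $u'$ of the $s_{\ell_n}$, with $u'$ using only later indices than $u$, for which $\n{S(u-u')}$ is as small as we please. Since $\n{u-u'}\ge1$, it follows that $\n{\Theta(T)a}\ge c\n a$.
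\end{proof}

\begin{proposition}\label{regular}
Let $\lambda$ be an infinite cardinal. The identity factors through every operator $T\in\B(\ell_p(\lambda,\J(\kappa)))$ which is bounded below.
\end{proposition}
\begin{proof}
The columns of $\Theta(T)$ have norm at least some $c>0$, and its rows belong to $\ell_q(\lambda)$. Hence, given fewer than $\lambda$ rows, all but fewer than $\lambda$ columns have norm less than $c/2$ on these rows. We may therefore choose recursively distinct columns $j_i$, disjoint finite sets $H_i$ of rows, and vectors $b_i\in\ell_q(H_i)$, for $i<\lambda$, such that $\n{b_i}\le2/c$ and $\sum_{k\in H_i}b_i(k)\Lambda(T_{kj_i})=1$.

The operator $S$ with entries $S_{ii'}=\sum_{k\in H_i}b_i(k)T_{kj_{i'}}$ factors through $T$, and $\Lambda(S_{ii})=1$ for all $i$. Apply Theorem \ref{scalar} to $USQ\in\B(\J(\lambda\times\kappa))$ with all $\gamma_i=\kappa$. As in the proof of Lemma \ref{character}, \eqref{mu} yields $|1-\mu|\le\e$. So the compression is invertible when $\e<1/2$.
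\end{proof}

\section{Embeddings of the remaining long James spaces}
Now suppose that $\delta$ is not a regular cardinal. Let $\eta$ be an infinite ordinal and let $T\colon\J(\delta)\to\J(\eta)$ be bounded below. After scaling $T$ and composing it with the isometry $s_m\mapsto s_{1+m}$, we may assume that $\n{Tx}\ge\n x$ and $(Tx)(0)=0$ for all $x$.

A \emph{frame} is a finite family of scalars $c_j$ and intervals $H_j\subseteq\eta$ such that $\n{(c_j)}_q\le2$, any two of the intervals are equal or disjoint, and none occurs more than twice. Thus
\begin{equation}\label{frame}
\sum_j\var(y;H_j\cap I)^p\le2\var(y;I)^p
\end{equation}
for every interval $I$ and every $y\in\J(\eta)$.

\begin{lemma}\label{array}
For every infinite indecomposable $\alpha<\delta$ there are a frame, maps $z_j\colon\alpha\to H_j$, an increasing sequence $(\ell_\xi)_{\xi<\alpha}$ in $\delta$, and $r\in\mathbb R$, such that
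\begin{equation}\label{triangle}
\Re\sum_jc_j(Ts_{\ell_\xi})(z_j(\zeta))\ \begin{cases}\ge r+1/5,&\text{if }\xi\le\zeta,\\ \le r,&\text{if }\xi>\zeta.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of functionals $k(y)=\sum_{j=1}^nc_j(y(m_j')-y(m_j))$, where $\n{(c_j)}_q\le1$ and $m_1<m_1'\le m_2<m_2'\le\dots$. Then $\n{Tx}=\sup_{k\in\mathcal K}\Re k(Tx)$. For a finite set $\Phi\subseteq\eta$, let $k^\Phi$ be the sum of those terms of $k$ for which $(m_j,m_j']$ meets $\Phi$. The functional $k-k^\Phi\in\mathcal K$ annihilates $s_m$ for $m\in\Phi$.

Put $h_k(\ell)=\Re k(Ts_\ell)$; this function has $q$-variation at most $3\n T$. Say that $k$ \emph{separates} $[a',b')$ in a larger interval $[a,b)$ if, for some $r$, we have $h_k\ge r+1/4$ on $[a,a']$ and $h_k\le r$ on $[b',b]$.

\claim{1} There are a finite set $\Phi$ and an interval which is divided into $\alpha$ consecutive subintervals, each separated in it by a functional of the form $k^\Phi$.

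\medskip\noindent
Proof of Claim 1. Suppose not. Fix a large integer $N$ and put $I_0=[0,\alpha^N)$. Given $I_i=[a_i,b_i)$ of order type $\alpha^{N-i}$, where $i<N$, choose a finite set $\Phi_i$, containing its predecessors, such that $T\ind_{I_i}$ is within $1/8$ of the span of $\{s_m\colon m\in\Phi_i\}$. Divide $I_i$ into $\alpha$ intervals of order type $\alpha^{N-i-1}$. Let $I_{i+1}$ be one which is not separated in $I_i$ by any $k^{\Phi_i}$.

Fix $k\in\mathcal K$. The set of terms of $k^{\Phi_i}$ grows with $i$. So we can split $\{0,\dots,N-1\}$ into at most $1+(16\n T)^q$ consecutive runs such that $\n{k^{\Phi_i}-k'}\le(16\n T)^{-1}$, where $k'=k^{\Phi_{i_0}}$ and $i_0$ is the first member of the run containing $i$. Then $|(k-k')(T\ind_{I_i})|\le1/4$.

If $\Re k(T\ind_{I_i})>3/4$, it follows that $h_{k'}(a_i)-h_{k'}(b_i)>1/2$. But $k'=(k')^{\Phi_i}$ does not separate $I_{i+1}$ in $I_i$. Hence $h_{k'}$ oscillates by more than $1/8$ on $[a_i,a_{i+1}]$ or on $[b_{i+1},b_i]$. These intervals do not overlap, so this happens for at most $(24\n T)^q$ indices in each run.

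Thus the number of $i$ with $\Re k(T\ind_{I_i})>3/4$ is bounded by a constant $C$ depending only on $\n T$ and $p$. The vector $x=N^{-1}\sum_{i<N}\ind_{I_i}$ has norm at least $1$, whereas $\n{Tx}\le3/4+2C\n T/N$. This is a contradiction for large $N$.

\medskip
Let $\ell_\xi$ be the left endpoint of the $\xi$th subinterval, and let $k_\xi=k_\xi^\Phi$ and $r_\xi$ witness its separation. Each $k_\xi$ has at most $|\Phi|$ terms, and $|r_\xi|\le\n T$. The points of $\Phi$ cut $\eta$ into finitely many gaps, where $m<m'$ share a gap if $(m,m']\cap\Phi=\varnothing$. For fixed $\xi$, the points $m_j$ of $k_\xi$ lie in distinct gaps, and so do the points $m_j'$.

Pass to a set of indices $\xi$ of order type $\alpha$ on which the number of terms and the gaps containing their endpoints are constant, while the coefficients and $r_\xi$ vary very little. The gaps, with the coefficients of one fixed $k_\xi$ taken with both signs, form the required frame. The maps $z_j$ list the endpoints.
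\end{proof}

The maps $z_j$ need not be monotone, so they need not define bounded operators. The next step repairs this. We write $H_j^+$ for $H_j$ together with the new points of $\eta^+$ which are limits of points of $H_j$.

\begin{proposition}\label{monotone}
Let $\gamma<\delta$ be infinite and indecomposable. There are a full subtree of $\T_\gamma$ with set of leaves $M$, a non-empty frame, and strictly increasing maps $\varphi\colon M\to\delta$ and $z_j\colon M\to H_j^+$, such that the matrix
\[h(m,m')=\sum_jc_j(Ts_{\varphi(m)})(z_j(m'))\]
satisfies $\Re\Delta(t,t)\ge1/10$ at every non-leaf node $t$ of the subtree. In particular, $\eta\ge\gamma$.
\end{proposition}
\begin{proof}
Fix $N\ge(100\n T)^p$ and apply Lemma \ref{array} with $\alpha=\gamma^N$. Identify the points $\ell_\xi$ with the leaves of the stack of $N$ copies of $\T_\gamma$. For the rest of the proof, $F$, $G$ and $\Delta$ refer to the matrix of $T$ restricted, in the first variable, to these leaves.

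We extend the maps $z_j$ to all nodes, working from the leaves to the root. At a node $t$ we pass to a cofinal set of children along which each $z_j$ is constant or strictly increasing, and we let $z_j(t)\in H_j^+$ be the supremum of its values in $\eta^+$. In the increasing case we say that $j$ \emph{moves} at $t$. Put $\Delta_j(t)=\Delta(t,z_j(t))$.

\claim{1} For every non-leaf node $t$ we have $\Re\sum_{j\text{ moves at }t}c_j\Delta_j(t)\ge1/5$.

\medskip\noindent
Proof of Claim 1. By \eqref{triangle} and induction on the node $v$, the number $\Re\sum_jc_jF(\ell,z_j(v))$ is at least $r+1/5$ if the leaf $\ell$ precedes $I_v$, and at most $r$ if $\ell$ follows $I_v$. Let $v$ run through the children of $t$. In the first inequality let $v\uparrow t$ and then $\ell\uparrow t$; the $j$th term tends to $c_jF(t,z_j(t))$. In the second inequality take the limits in the opposite order. By \eqref{limits}, the $j$th term tends to $c_jG(t,z_j(t))$ if $j$ moves at $t$, and to $c_jF(t,z_j(t))$ otherwise. Now subtract.

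\medskip
The branch leading to a leaf $\ell$ consists of $N$ consecutive segments. The $k$th one runs from the root to a leaf of a copy of $\T_\gamma$ in the $k$th layer. Call all nodes of a segment except the last one \emph{inner}. Let $S_k(\ell)$ be the set of those $j$ which move at every inner node of the $k$th segment. Put $\mu_{jk}(\ell)=0$ for $j\in S_k(\ell)$. For the other $j$, let $\mu_{jk}(\ell)$ be the maximum of $|\Delta_j(t)|$ over these inner nodes. Fix a small $\e>0$, and pass to a full subtree on whose leaves each $S_k$ is constant and each $\mu_{jk}$ varies by at most $\e$.

\claim{2} Some leaf $\ell$ satisfies $\bigl(\sum_{j,k}(\mu_{jk}(\ell)-7\e)_+^p\bigr)^{1/p}\le4\n T$.

\medskip\noindent
Proof of Claim 2. Starting at the root, we choose a branch $t_0\prec\dots\prec t_e=\ell$ and points $w_{j,i}\in H_j$ which are non-decreasing in $i$. Suppose that $t_i$ has been chosen, and write $z=z_j(t_i)$. If $z\in\eta$, put $w_{j,i}=z$. Otherwise use \eqref{limits} to choose $w_{j,i}<z$, not less than its predecessor, with $|F(t_i,w_{j,i})-G(t_i,z)|<\e$. If $t_i$ is not a leaf, use \eqref{limits} again to choose a child $t_{i+1}$ so far out that, for every $j$:
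\begin{itemize}
\item $z_j(t_{i+1})\ge w_{j,i}$;
\item $|F(u,v)-F(t_i,v)|<\e$ for all $u\succeq t_{i+1}$ and $v\in\{z_j(t_i),w_{j,i}\}$;
\item $|\Delta(t_{i+1},z_j(t_i))|<\e$.
\end{itemize}
The function $y=Ts_\ell$ then satisfies
\[|y(z_j(t_i))-y(w_{j,i})-\Delta_j(t_i)|\le3\e\qquad(i\le e).\]
If $j$ does not move at $t_i$, the third condition says that $|\Delta_j(t_{i+1})|<\e$. So for $j\notin S_k$, the $k$th segment contains nodes $t_i,t_{i'}$ with $|\Delta_j(t_i)-\Delta_j(t_{i'})|\ge\mu_{jk}(\ell)-\e$. Hence
\[\mu_{jk}(\ell)-7\e\le|y(z_j(t_i))-y(z_j(t_{i'}))|+|y(w_{j,i})-y(w_{j,i'})|.\]
For fixed $j$, both $z_j(t_i)$ and $w_{j,i}$ are monotone in $i$. So the increments of either kind which belong to different $k$ are taken over non-overlapping intervals of $H_j^+$. By Minkowski's inequality and \eqref{frame}, the expression in the claim is at most $2\cdot2^{1/p}\n y\le4\n T$.

\medskip
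Put $\mu_{jk}^*=\sup_\ell\mu_{jk}(\ell)$. If $\e$ is small enough, Claim 2 gives $\sum_{j,k}(\mu_{jk}^*)^p\le(5\n T)^p$. By the choice of $N$, some $k$ satisfies $\n{(\mu^*_{jk})_j}_p\le1/20$. Claim 1 and H\"older's inequality now yield
\begin{equation}\label{tenth}
\Re\sum_{j\in S_k}c_j\Delta_j(t)\ge\frac15-\frac2{20}=\frac1{10}
\end{equation}
at every inner node $t$ of the $k$th layer. We keep only the indices $j\in S_k$, and only one of the trees in the $k$th layer. This tree is a full subtree of $\T_\gamma$, and every retained $j$ moves at each of its non-leaf nodes.

It remains to make the maps $z_j$ increasing on its leaves. We show by induction that, given a node $t$ and points $w_j<z_j(t)$, there is a full subtree above $t$ on whose leaves each $z_j$ is strictly increasing and exceeds $w_j$. This is trivial for a leaf. Otherwise enumerate as $(v_i)$ the children of $t$ with $z_j(v_i)>w_j$ for all $j$. Keep only the children $v_{i+1}$, and apply the induction hypothesis to $v_{i+1}$ and the points $z_j(v_i)$.

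Let $M$ be the resulting set of leaves, and let $\varphi(m)$ be the first leaf of the stack above $m$. As $m\uparrow t$ in $M$, we have $\varphi(m)\uparrow t$ and $z_j(m)\uparrow z_j(t)$. So the value of $\Delta$ at $(t,t)$ for the matrix $h$ is the sum in \eqref{tenth}. Finally, $\eta^+$ has order type at most $\eta+1$ and contains a set of order type $\gamma$, so $\eta\ge\gamma$.
\end{proof}

\begin{theorem}\label{nonregular}
If $\delta$ is not a regular cardinal, then the identity factors through every operator $T\in\B(\J(\delta))$ which is bounded below.
\end{theorem}
\begin{proof}
We first localise Proposition \ref{monotone}. Let $\rho<\gamma<\delta$, with $\gamma$ infinite and indecomposable. Apply the proposition to $\gamma\cdot\om$ and to the restriction of $T$ to the span of $\{s_\ell\colon\ell\ge\rho\}$. Keep only the subtree above the second child of the root, and call its set of leaves $M$. It is a full subtree of $\T_\gamma$. The leaves above the first child have order type $\gamma>\rho$, and a third child exists. So, for some $\rho'<\delta$, the maps $\varphi$ and $z_j$ take their values on $M$ strictly between $\rho$ and $\rho'$. Define
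\[B_Ms_m=s_{\varphi(m)}-s_\rho,\qquad A_My=\sum_jc_j\bigl(y\circ z_j-y(z_j(\min M))\bigr).\]
Then $\n{B_M}\le2$, and the range of $B_M$ is supported in $[\rho,\rho')$. By \eqref{frame}, $\n{A_My}\le4\var(y;[\rho,\rho'))$. The matrix of $A_MTB_M$ differs from $h$ by a sum of functions of one variable, so it also satisfies $\Re\Delta(t,t)\ge1/10$ at each non-leaf node.

Let $\nu=\cf\delta$, and fix an increasing cofinal sequence $(\gamma_i)_{i<\nu}$ in $\delta$ with $\gamma_0>\nu$. By a recursion of length $\nu$, we construct such sets $M_{\xi,i}$ for $(\xi,i)\in\nu\times\nu$, of order type at least $\gamma_i$ and with pairwise disjoint intervals $[\rho,\rho')$. By \eqref{upper}, the operators $A_M$ and $B_M$ combine into bounded operators. Hence there is an operator $S$ on $(\bigoplus_{\xi,i}\J(M_{\xi,i}))_{\ell_p}$ which factors through $T$ and has diagonal entries $A_MTB_M$.

Form a tree whose root has $\nu$ children, each of which has $\nu$ children, and attach the tree of $M_{\xi,i}$ at the node $(\xi,i)$. In every full subtree, the leaves above each child of the root have order type $\delta$. So the leaves of a full subtree can be identified with $\nu\times\delta$. Apply Theorem \ref{canonical} to the matrix of $USQ$. We obtain an operator $S'$ on $\J(\nu\times\delta)$ which is within $\e$ of an operator factoring through $T$. Its matrix $g$ satisfies
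\[\Re\bigl(g(\ell,m)-g(m,\ell)\bigr)\ge1/10\]
whenever $\ell<m$ lie in the same set $M_{\xi,i}$.

Now apply Theorem \ref{scalar} to $S'$, with $Z=(\bigoplus_{i<\nu}\J(\gamma_i))_{\ell_p}$. The set $M_0$ given there lies in one block and has order type greater than $\nu$. So it contains two points of the same set $M_{\xi,i}$, and \eqref{mu} gives $\Re\mu\ge1/10-\e$. Thus an operator within $7\e$ of $\mu I_Z$ factors through $T$, and for small $\e$ so does $I_Z$. Finally, $\J(\delta)\simeq\J(\nu)\oplus Z$ by Lemma \ref{sum}, and shifting the index $i$ by one shows that this space is complemented in $Z$.
\end{proof}

\section{The maximal ideal of $\B(\J(\eta))$}
Following Willis \cite{Wi}, an operator $T\in\B(X)$ is \emph{compressible} if, for some $k$, it factors through each member of a sequence of pairwise orthogonal projections on $X^k$. These operators form an ideal $\mathscr C(X)$, which is proper unless $X^{k+1}\cm X^k$ for some $k$ \cite[Proposition 2]{Wi}. We write $\mathscr G_{\G_\kappa}(X)$ for the set of operators on $X$ which factor through $\G_\kappa$. It is an ideal by \eqref{G}.

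\begin{theorem}\label{main}
Let $p\in(1,\infty)$, let $\eta$ be an infinite ordinal, and let $X=\J(\eta)$. Then $\B(X)$ has a unique maximal ideal $\M$.
\begin{itemize}
\item[(i)] Suppose that $\kappa\cdot n\le\eta<\kappa\cdot(n+1)$ for a regular cardinal $\kappa$ and an integer $n\ge1$. Then $\M$ has codimension $n^2$ and
\[\M=\mathscr G_{\G_\kappa}(X)=\mathscr C(X)=\{T\colon T\text{ fixes no copy of }\J(\kappa)\}.\]
If $n=1$, then also $\M=\M_X$.
\item[(ii)] For every other $\eta$, the ideal $\M$ has infinite codimension and
\[\M=\M_X=\{T\colon T\text{ fixes no copy of }X\}.\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{models} we may take $X=\J(\kappa)^n$. Lemma \ref{character} shows that $\ker\Lambda=\M_{\J(\kappa)}$, and that this is the unique maximal ideal of $\B(\J(\kappa))$. The ideals of the matrix algebra $\B(X)=M_n(\B(\J(\kappa)))$ are defined entrywise. So $\M=\ker\Theta$ is its unique maximal ideal, and it has codimension $n^2$.

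By Lemma \ref{character}, $\M\subseteq\mathscr G_{\G_\kappa}(X)$. By \eqref{G}, $X\simeq X\oplus\ell_p(\G_\kappa)$, so $\mathscr G_{\G_\kappa}(X)\subseteq\mathscr C(X)$. The last ideal is proper by Lemma \ref{below}, hence all three coincide.

If $\Theta(T)\ne0$, then the identity of $\J(\kappa)$ factors through $T$, so $T$ fixes a copy of $\J(\kappa)$. Conversely, if $TR$ is bounded below for some $R\colon\J(\kappa)\to X$, then $\Theta(T)\Theta(R)=\Theta(TR)\ne0$ by Lemma \ref{below}.

(ii) Let $\delta=\delta(\eta)$. By Proposition \ref{models}, there are two cases. Either $\delta$ is a regular cardinal and $X\simeq Z=\ell_p(\lambda,\J(\delta))$ with $\om\le\lambda\le\delta$, or $\delta$ is not a regular cardinal and $X\simeq Z=\G_\delta$. In the second case put $\lambda=|\delta|$. In both cases $X\simeq\J(\lambda\times\delta)$, and $Z$ has the form required in Theorem \ref{scalar}.

Apply that theorem to an operator $T$, with $\e=1/4$. If $|\mu|\ge1/2$, then $ATB$ is invertible. Otherwise $|1-\mu|\ge1/2$ and $A(I-T)B$ is invertible. So the identity factors through $T$ or through $I-T$, and $\M_X$ is the unique maximal ideal. Since $X\simeq X\oplus X$, the quotient algebra is isomorphic to the algebra of $2\times2$ matrices over itself, so it is infinite-dimensional.

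An operator through which the identity factors fixes a copy of $X$. Conversely, if $T$ fixes a copy of $X$, then $TR$ is bounded below for some $R\in\B(X)$. The identity factors through $TR$ by Proposition \ref{regular} in the first case, and by Theorem \ref{nonregular} in the second.
\end{proof}

The proofs show that in case (ii), and in case (i) with $n=1$, the identity factors through $T$ or $I-T$ with a bound independent of $T$. Thus these spaces have the uniform primary factorisation property of \cite{AK}. Our first application extends Casazza's theorem \cite{Ca} that the James space is primary.

\begin{corollary}
The space $\J(\eta)$ is primary unless $\eta$ is as in Theorem \ref{main}{\rm(i)} with $n\ge2$, in which case it is not.
\end{corollary}
\begin{proof}
For $n\ge2$, neither summand of $\J(\kappa)\oplus\J(\kappa)^{n-1}$ is isomorphic to the whole space, by Lemma \ref{below}. In the other cases let $X=E\oplus E'$. The identity factors through one of the two projections, so we may assume that $X\cm E$. In case (ii), $X\simeq\ell_p(X)$, and therefore $E\simeq X$. If $n=1$, then $\Lambda$ vanishes at the projection onto $E'$, so $E'\cm\G_\kappa$. By \eqref{G},
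\[E\simeq E\oplus\G_\kappa\simeq E\oplus E'\oplus\G_\kappa\simeq X.\qedhere\]
\end{proof}

\begin{corollary}
For infinite ordinals $\eta$ and $\eta'$, the spaces $\J(\eta)$ and $\J(\eta')$ are isomorphic if and only if $\delta(\eta)=\delta(\eta')$ and, in case this ordinal is a regular cardinal, the ordinals $\sigma$ and $\sigma'$ from Proposition \ref{models}{\rm(ii)} have the same cardinality.
\end{corollary}
\begin{proof}
Sufficiency is Proposition \ref{models}. If $\delta(\eta')<\delta=\delta(\eta)$, then $\eta'<\delta$, and $\J(\delta)$ does not embed into $\J(\eta')$. This follows by comparing density characters if $\delta$ is a regular cardinal, and from Proposition \ref{monotone} otherwise. The equality $|\sigma|=|\sigma'|$ is necessary by Lemma \ref{below}.
\end{proof}

\begin{corollary}
The $\mathsf{WCG}$ operators form the maximal ideal of $\B(\J(\eta))$ if and only if $\om_1\le\eta<\om_1\cdot\om$.
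\end{corollary}
\begin{proof}
For countable $\eta$, every operator is $\mathsf{WCG}$. Recall from \cite{KK} that $\G_{\om_1}$ is a $\mathsf{WCG}$ space and $\J(\om_1)$ is not. So for $\eta$ in the stated range, the $\mathsf{WCG}$ operators form a proper ideal containing $\M$. For $\eta\ge\om_1\cdot\om$, a projection onto a copy of $\J(\om_1)$ is not $\mathsf{WCG}$. It belongs to $\M$, because it fixes no copy of $\J(\om_1)^2$, while the space $\J(\kappa)$ in case (i), and the space $X$ in case (ii), contain such a copy.
\end{proof}

We finish by showing that Theorem \ref{main} does not extend to all linear orders.

\begin{example}
For any linearly ordered set $L$, define $\J(L)$ as the completion under the norm \eqref{norm}. For the ordered sum $L=\om_1+\mathbb Q$ we have $\J(L)\simeq\J(\om_1)\oplus\J(\mathbb Q)$. The first summand is a non-separable Asplund space (see \cite{edgar,KK}). The second is separable but not Asplund, since the functionals which sum the coefficients over initial segments of $\mathbb Q$ form an uncountable $1$-separated set. So the operators with separable range and those factoring through an Asplund space form two proper ideals of $\B(\J(L))$ whose sum contains the identity. Hence this algebra has at least two maximal ideals.
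\end{example}

\end{document}
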